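\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainA}{Main Theorem A}
\newtheorem*{mainB}{Main Theorem B}
\theoremstyle{definition}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\disc}{\operatorname{disc}}
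\newcommand{\dv}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\red}{\mathrm{red}}

\begin{document}
\title[Bertini theorem for normality on arithmetic surfaces]
{Bertini theorem for normality on arithmetic surfaces (reduction to $2$-torsion in class groups)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a regular projective model of a curve of arbitrary genus over $\Q$. The conjectural Bertini theorem over $\Z$ predicts that a hypersurface section of $X$ of large degree is normal with probability $\zeta_X(3)^{-1}$. We prove an unconditional inequality which bounds the number of singular sections by an average of $2$-torsion in class groups. As a consequence, the prediction holds for every such $X$, without the $abc$ conjecture, provided that $\#\Cl(K)[2]\ll_{[K:\Q]}|\disc K|^{1/1000}$ for number fields $K$.
\end{abstract}

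\maketitle

\section{Introduction}

Bertini theorems in mixed characteristic are well understood over a local ring. Flenner \cite{Fle} and Trivedi \cite{Tri} found elements which avoid the symbolic squares of primes. Ochiai and Shimomoto \cite{OS} showed that, in a complete local domain with infinite residue field, a generic linear form does so, and they deduced a Bertini theorem for normality in depth at least three. The global problem is open already in dimension two, where a section is normal exactly when it is regular:

\begin{quotation}
Let $X$ be a regular projective surface over $\Z$. Is a positive proportion of its hypersurface sections of large degree normal, and is this proportion the one predicted by the closed points of $X$?
\end{quotation}

One has to treat infinitely many residue characteristics at once. This amounts to controlling the square factors of a discriminant of large degree. The following is known.

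\begin{theorem}[Poonen; Bhargava--Shankar--Wang]
The regular hypersurface sections of $X$ have density $\zeta_X(3)^{-1}$ in each of the following cases:
\begin{enumerate}
\item the $abc$ conjecture holds, and the bounds on the coefficients tend to infinity one after another \cite[Theorem 5.1]{Poo};
\item $X=\mathbb{P}^1_\Z$, and the sections are ordered by height \cite{BSW2}.
\end{enumerate}
\end{theorem}

Poonen's theorem has a version in every dimension. For a density taken from Arakelov geometry, Wang \cite{Wan} unconditionally treats the primes up to $e^{\varepsilon d}$, where $d$ is the degree. The proof of (2) counts orbits of pairs of symmetric matrices, a parametrization special to the projective line. The same orbits describe $2$-torsion ideal classes \cite{HSV}. We show that a link between Bertini's theorem and $2$-torsion exists in every genus, with no parametrization.

We fix the following notation. Let $X\subseteq\mathbb{P}^m_\Z$ be a regular closed subscheme of dimension two, flat over $\Z$. We assume that its generic fiber $C$ is geometrically connected, of genus $\gamma$ and degree $\delta$. Let $q_x$ be the order of the residue field of a closed point $x$, so that $\zeta_X(s)=\prod_x(1-q_x^{-s})^{-1}$. We give $\Lambda_k:=H^0(X,\cO(k))$ the supremum norm $\|\cdot\|$ of the Fubini--Study metric on $C(\C)$. Its rank is $N_k=\delta k+1-\gamma$ for large $k$. We write $f\in\fm_x^j$ if a local equation of $f$ lies in $\fm_x^j$. Thus $\dv f$ is a regular curve if and only if $f\notin\fm_x^2$ for all closed points $x$.

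The sections to be studied have degree $d$, and we put $n:=\delta d$ and $N:=N_d$. Let $\cF(B)$ be the set of $f\in\Lambda_d$ with $\|f\|\le B$ whose divisor on $C$ is a single reduced closed point. Finally, put
$$
h_2(g):=\prod_K\#\Cl(K)[2],\qquad
A_k(\lambda):=\lambda^{-N_k}\sum_{\substack{g\in\Lambda_k\ \mathrm{primitive}\\ \|g\|\le\lambda}}h_2(g),
$$
where $K$ runs through the residue fields of the zeros of $g$ on $C$.

In \S~\ref{density}, we treat the small primes by known methods. In \S~\ref{horizontal}, we study the restriction of sections to an auxiliary divisor, which may be reducible or non-reduced.

In \S~\ref{middle} and \S~\ref{large}, we prove the first main theorem (see Theorems \ref{thm:middle} and \ref{thm:large}). It is unconditional.

\begin{mainA}
There is a constant $c$, depending only on $X\subseteq\mathbb{P}^m_\Z$, such that the following holds for all large $d$. Put $k:=\lfloor 19d/20\rfloor$ and $r:=\delta k$.
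\begin{enumerate}
\item Let $B^{1/2}\le P\le B^{9n/10}$ and $\lambda:=P^{1/(r-\gamma)}$. The number of $f\in\cF(B)$ which lie in $\fm_x^2$ for some $x\in X(\F_p)$ with $P<p\le 2P$ is
$$
\ll_d B^N\lambda^{c}\big(\lambda^{-\sqrt r}+\lambda^{-r/361}A_k(2\lambda)\big).
$$
\item The number of $f\in\cF(B)$ which lie in $\fm_x^2$ for some $x\in X(\F_p)$ with $p>B^{9n/10}$ is $\ll_d B^{N-1/50}$.
\end{enumerate}
\end{mainA}

The idea of (1) is as follows. If $f$ is singular at $x$, we choose a section $g$ through $x$ of smaller degree and smaller norm. Then \emph{every} section $f+gh$ is tangent to $g$ at $x$, although few of them are singular there. So singular sections are much rarer than tangent ones. Tangent sections can be counted on the one-dimensional scheme $\dv g$, at the price of extracting a square root in its Picard group. In (2), we pass from the square factor of the discriminant to the complementary factor, an idea which goes back to Erd\H{o}s \cite{Erd}.

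In \S~\ref{bertini}, we deduce the second main theorem.

\begin{mainB}[Bertini Theorem]
Assume that
\begin{equation}\tag{H}\label{H}
A_k(\lambda)\ll_k\lambda^{\delta k/400}\quad\text{for all large }k.
\end{equation}
Then the density
$$
\mu_d:=\lim_{B\to\infty}\frac{\#\{f\in\Lambda_d\mid \|f\|\le B,\ \dv f\text{ is a regular curve}\}}{\#\{f\in\Lambda_d\mid\|f\|\le B\}}
$$
exists for all large $d$, and $\lim_{d\to\infty}\mu_d=\zeta_X(3)^{-1}$. Moreover, \eqref{H} holds for every $X$ if $\#\Cl(K)[2]\ll_{[K:\Q]}|\disc K|^{1/1000}$ for all number fields $K$.
\end{mainB}

We have not been able to prove \eqref{H}, so this falls short of an unconditional solution of the problem. The bound on $\Cl(K)[2]$ is conjectured with every positive exponent \cite{BS}, and it is known with any exponent greater than $\frac12-\frac1{2[K:\Q]}$ \cite{BST}. What is new is that no Diophantine input of $abc$ type is needed: one fixed exponent, on average, suffices in every genus.

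\section{Small primes and the density for Bertini-type theorems}\label{density}

From now on, $d$ is large in terms of $X$, and $B$ is large in terms of $d$. Implied constants may depend on $X$, $d$ and $\varepsilon$. The letter $c$ denotes constants which depend on $X$ but \emph{not} on $d$. Let $S$ be the finite set of primes of bad reduction of $X$.

Let $\mu_{d,p}$ be the proportion of $f\in\Lambda_d/p^2\Lambda_d$ such that $f\notin\fm_x^2$ for all closed points $x$ above $p$. For each fixed $p$,
\begin{equation}\label{eq:local}
\lim_{d\to\infty}\mu_{d,p}=\prod_{x\mid p}(1-q_x^{-3}).
\end{equation}
This is the part of \cite[\S5]{Poo} which does not use $abc$; see also \cite{Wan}.

\begin{lemma}\label{lem:local}
For $p\notin S$ we have $1-\mu_{d,p}\le cp^{-2}$. Consequently $\prod_p\mu_{d,p}\to\zeta_X(3)^{-1}$ as $d\to\infty$.
\end{lemma}

\begin{proof}
The fiber at $p$ has at most $cp^j$ closed points of degree $j$. A point of degree one excludes a proportion $p^{-3}$. If $f\in\fm_x^2$ with $x$ of degree $j\ge2$, then $f$ modulo $p$ vanishes twice at $x$. By Riemann--Roch, this has probability $p^{-2j}$ if $n-2j>2\gamma-2$, and at most $p^{\gamma-N}$ otherwise. If $j>n/2$, it forces $f\equiv0\pmod p$. Summing gives the first assertion, and the second follows from \eqref{eq:local}.
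\end{proof}

\begin{lemma}\label{lem:negligible}
Let $M>\max S$. Consider the $f\in\Lambda_d$ with $\|f\|\le B$ which satisfy one of the following:
\begin{enumerate}
\item $f\notin\cF(B)$;
\item $f\in\fm_x^2$ for some $x$ above a prime $p$ with $M<p\le B^{1/2}$;
\item $f\in\fm_x^2$ for some $x$ of degree at least two above a prime $p>M$.
\end{enumerate}
Their number is at most $(\varepsilon_M+o(1))B^N$ as $B\to\infty$, where $\varepsilon_M\to0$ as $M\to\infty$.
\end{lemma}

\begin{proof}
The universal divisor of $|\cO_C(d)|$ is a projective bundle over $C$, hence irreducible. So the sections in (1) form a thin set, which has density zero \cite[\S13]{Ser}. By Lemma \ref{lem:local}, the number in (2) is $\ll B^N\sum_{p>M}p^{-2}$.

In (3), the reduction of $f$ modulo $p$ lies in the closed subscheme of sections which vanish on $2E$ for some effective divisor $E$ of degree two. This subscheme has codimension two. Ekedahl's sieve \cite{Eke,Bha} says that the lattice points which reduce into such a subscheme modulo some $p>M$ have upper density tending to zero with $1/M$.
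\end{proof}

\section{Discussion on horizontal divisors}\label{horizontal}

In this section, $k$ is an integer such that $r:=\delta k$ and $n-r$ both exceed $2\gamma+1$. Let $g\in\Lambda_k$ be primitive with $\|g\|\le B$. All estimates are uniform in $g$. Write
$$
\dv g=D+V,\qquad D=\Spec R,
$$
with $D$ horizontal and $V$ vertical. The ring $R$ is free of rank $r$ over $\Z$.

As $r<n$, a section $f\in\cF(B)$ vanishes at no generic point of $D$. So it cuts out an invertible ideal $\fa(f)\subseteq R$, whose class in $\Pic R$ is that of $\cO(-d)|_D$. For $f,f'\in\cF(B)$, the ratio $f/f'$ is a unit of $R\otimes\Q$.

\begin{lemma}\label{lem:vertical}
There is an integer $\nu\ge1$, independent of $g$ and divisible only by primes in $S$, such that $V\le\dv\nu$. If $f,f'\in\cF(B)$ agree on $D$, then $f-f'=gh$ with $\nu h\in\Lambda_{d-k}$ and $\|h\|\ll B/\|g\|$.
\end{lemma}

\begin{proof}
The fibers outside $S$ are integral, so they do not occur in $V$. Let $p\in S$. Since $X\otimes\Z_p$ is integral, the order of vanishing along a component of its special fiber is finite and locally constant on the compact set of primitive vectors of $\Lambda_k\otimes\Z_p$. Hence it is bounded, which gives $\nu$.

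For $h:=(f-f')/g$ we have $\dv h\ge-V$, so $\nu h\in\Lambda_{d-k}$. Finally, $\|gh\|\gg\|g\|\,\|h\|$ by compactness of the unit spheres.
\end{proof}

We recall the properties of the Fubini--Study height $\operatorname{ht}$ from \cite[\S3.2]{BGS}. It is additive and non-negative on effective one-cycles. It satisfies the B\'ezout inequality
\begin{equation}\label{eq:bezout}
\operatorname{ht}(D)\le\delta\log\|g\|+O(1).
\end{equation}
By its definition as an arithmetic degree,
\begin{equation}\label{eq:index}
[R:\fa(f)]=\exp(d\operatorname{ht}(D))\prod_{\alpha\in D(\C)}|f(\alpha)|\ll\|g\|^n\prod_{\alpha\in D(\C)}|f(\alpha)|,
\end{equation}
where the points $\alpha$ are counted with multiplicity.

\begin{lemma}\label{lem:pic}
We have $|\disc R_{\red}|\ll\|g\|^{2\delta(k+2\gamma)}$ and $\#\Pic(R)[2]\ll B^{\varepsilon}h_2(g)$. The group $R^\times/R^{\times2}$ has order at most $2^r$.
\end{lemma}

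\begin{proof}
The first assertion follows Silverman's argument \cite{Sil}. The module $\cO(k+2\gamma)|_{D_{\red}}$ is a lattice of covolume
$$
\asymp|\disc R_{\red}|^{1/2}\exp\big(-(k+2\gamma)\operatorname{ht}(D_{\red})\big).
$$
By Riemann--Roch, it is spanned over $\Q$ by the image of a fixed basis of $\Lambda_{k+2\gamma}$. So the covolume is $\ll1$, and \eqref{eq:bezout} applies.

Let $\widetilde R=\prod\cO_K$ be the normalization of $R_{\red}$. We have $\Pic R=\Pic R_{\red}$. The kernel of $\Pic R_{\red}\to\Pic\widetilde R$ is a finite quotient of $\prod_p(\widetilde R\otimes\Z_p)^\times$, where $p$ runs through the primes dividing $\disc R_{\red}$. Each factor has at most $4^r$ square classes. Since $|\disc R_{\red}|\le B^{O(1)}$, the $2$-torsion of the kernel has order $\ll B^\varepsilon$.

Finally, the units congruent to $1$ modulo the nilradical form a free abelian group of the same rank as the nilradical. Together with Dirichlet's theorem, this shows that $R^\times$ is generated by $r$ elements.
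\end{proof}

\begin{lemma}\label{lem:ideals}
Let $0<Y\le B^{O(1)}$. The number of invertible ideals of $R$ of index at most $Y$ is $\ll YB^\varepsilon$. For a closed point $x\in D$, the number of those contained in $\fm_x^2R$ is $\ll YB^\varepsilon/[R:\fm_x^2R]$.
\end{lemma}

\begin{proof}
Give the completed local ring $R_y$ at a closed point $y$ the Haar measure of mass one. The generators of an invertible ideal $\fa\subseteq R_y$ form a set of measure $(1-q_y^{-1})/[R_y:\fa]$, and these sets are disjoint. Hence $\sum_\fa[R_y:\fa]^{-1}\le(1-q_y^{-1})^{-1}$. If $y=x$ and we require $\fa\subseteq\fm_x^2R_x$, the bound is divided by $[R:\fm_x^2R]$.

The number to be estimated is at most $Y$ times the product of these local sums over all $y$ with $q_y\le Y$. We conclude by $\prod_{p\le Y}(1-p^{-1})^{-r}\ll B^\varepsilon$.
\end{proof}

\begin{discussion}\label{disc:norm}
We need a norm on $R\otimes\R$ which behaves well when zeros of $g$ are close together. As $g/\|g\|$ runs through the unit sphere $\Sigma$ of $\Lambda_k\otimes\R$, the algebras of functions on the zero schemes form a real vector bundle of rank $r$ over $\Sigma$. Fix a continuous Euclidean metric on it, and let $\|a\|$ be the operator norm of multiplication by $a\in R\otimes\R$. This norm is submultiplicative and $\|1\|=1$.

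Since $\Sigma$ is compact, every multilinear map which varies continuously over $\Sigma$ is uniformly bounded. Generators of $\cO(d)|_D\otimes\R$ can be chosen continuously, locally on $\Sigma$. So there is a generator $\sigma$ such that $|\sigma(\alpha)|\asymp1$ for $\alpha\in D(\C)$ and $\|f/\sigma\|\ll\|f\|$ for $f\in\Lambda_d$.
\end{discussion}

The next lemma is the archimedean counterpart of Lemma \ref{lem:ideals}.

\begin{lemma}\label{lem:cells}
There are a partition of $\cF(B)$ into \emph{cells} $\cC$ and numbers $Y_\cC$ such that:
\begin{enumerate}
\item $[R:\fa(f)]\le Y_\cC$ for $f\in\cC$, and $\sum_\cC Y_\cC\ll\|g\|^nB^{r+\varepsilon}$;
\item if $f,f'\in\cC$, then $f/f'=\exp w$ for some $w\in R\otimes\R$ with $\|w\|\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_f:=f/(B\sigma)$, so that $\|a_f\|\ll1$. Let $\det a_f$ be the determinant of multiplication by $a_f$. By \eqref{eq:index},
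$$
1\le[R:\fa(f)]\ll\|g\|^nB^r|\det a_f|.
$$
So $|\det a_f|$ lies in one of $O(\log B)$ dyadic intervals $[t,2t)$. Fix one of them.

The set $U:=\{\exp w\mid\|w\|\le1\}$ is bounded and contains the ball of radius $1/2$ about $1$. The sets $a_fU$ lie in a ball of bounded radius, and each fills a proportion $\gg t$ of it. Hence a maximal disjoint family of them has $\ll1/t$ members. Attach each $f$ to a member which meets $a_fU$. This gives $\ll1/t$ cells satisfying (2), each with $Y_\cC\ll\|g\|^nB^rt$.
\end{proof}

\begin{lemma}\label{lem:duality}
\begin{enumerate}
\item The number of $\xi\in R$ with $\|\xi\|\le60$ is $\ll1$.
\item Let $p\notin S$ and $x\in X(\F_p)$, and assume that $g\in\fm_x\setminus\fm_x^2$. Let $\fp$ be the invertible prime $\fm_xR$. Then
$$
\#\{\xi\in\fp^{-1}\mid\|\xi\|\le60\}\ll p\,\|g\|^{c-r}\cdot\#\{g'\in\Lambda_k\cap\fm_x\mid\|g'\|\le\|g\|\}.
$$
\end{enumerate}
\end{lemma}

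\begin{proof}
Let $\omega$ be the dualizing sheaf of $X/\Z$ and put $\Lambda':=H^0(X,\omega(k))$. This is a lattice of rank $r+\gamma-1$, on which we fix a norm. For $\xi\in R\otimes\Q$, define a linear form on $\Lambda'$ by
$$
\ell_\xi(h):=\sum_{\alpha}\operatorname{Res}_\alpha(\xi h/g),
$$
where $\alpha$ runs through the distinct points of $D(\C)$. It has three properties.

First, $\|\ell_\xi\|\ll\|\xi\|/\|g\|$ by Discussion \ref{disc:norm}. Second, by Serre duality, $\xi\mapsto\ell_\xi$ is the boundary map $R\otimes\Q\to H^1(C,\cO_C(-D))$, so its kernel is $\Q$. Third, if $\xi h$ is an integral section of $\omega(k)|_D$, then $\nu\ell_\xi(h)\in\Z$. Indeed, $\nu\xi h/g$ is then a section of the dualizing module $\omega(D)|_D$ of $R/\Z$, whose trace map to $\Z$ is the sum of residues.

In (1), $\nu\ell_\xi$ is thus a bounded point of the dual lattice of $\Lambda'$. It determines $\xi$ up to a bounded element of $R\cap\Q=\Z$.

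In (2), $\nu\ell_\xi$ lies in the dual of $\Gamma:=\Lambda'\cap\fm_x$, which has index at most $p$ in $\Lambda'$. We have $\fp^{-1}\cap\Q=\Z$, because $\fp\not\subseteq pR$ when $r\ge2$. By Lemma \ref{lem:lattice}(3), the number of $\xi$ is
$$
\ll p\,\|g\|^{-(r+\gamma-1)}\cdot\#\{h\in\Gamma\mid\|h\|\le\|g\|\}.
$$

It remains to compare $\Gamma$ with $\Lambda_k\cap\fm_x$. Fix $k_0$, depending only on $X$, and a non-zero section of $\omega^{-1}(k_0)$. Multiplication by this section embeds $\Gamma$ in $\Lambda_{k+k_0}\cap\fm_x$. Let $T$ be a homogeneous coordinate with $T(x)\ne0$. A ball of radius $O(\|g\|)$ in $\Lambda_{k+k_0}$ meets $\ll\|g\|^{\delta k_0}$ cosets of $T^{k_0}\Lambda_k$. Two of its points in $\fm_x$ and in the same coset differ by $T^{k_0}g'$, with $g'\in\Lambda_k\cap\fm_x$ and $\|g'\|\ll\|g\|$. Lemma \ref{lem:lattice}(1) completes the proof.
\end{proof}

We will use twice the identity
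\begin{equation}\label{eq:identity}
\|g\|^nB^r\cdot(B/\|g\|)^{N_{d-k}}=B^N\|g\|^{r+\gamma-1}.
\end{equation}

\begin{proposition}\label{prop:onepoint}
Let $p\notin S$, $x\in X(\F_p)$ and $g\in\fm_x$. Then
$$
\#(\cF(B)\cap\fm_x^2)\ll B^{N+\varepsilon}\|g\|^{r+\gamma-1}p^{-2}.
$$
If $g\in\fm_x^2$, then $p^{-2}$ may be replaced by $p^{-3}$.
\end{proposition}

\begin{proof}
The index $[R:\fm_x^2R]$ is $p^3$ if $g\in\fm_x^2$, and $p^2$ otherwise. By Lemmas \ref{lem:ideals} and \ref{lem:cells}, the number of possibilities for the cell of $f$ together with $\fa(f)$ is $\ll\|g\|^nB^{r+\varepsilon}/[R:\fm_x^2R]$. If $f$ and $f'$ share these data, then $f/f'\in R$ and $\|f/f'\|\le\exp 4<60$. So Lemma \ref{lem:duality}(1) leaves $O(1)$ possibilities for $f|_D$. Each has $\ll(B/\|g\|)^{N_{d-k}}$ lifts by Lemma \ref{lem:vertical}. Now apply \eqref{eq:identity}.
\end{proof}

\section{The main estimate}\label{middle}

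Let $k=\lfloor19d/20\rfloor$, $r=\delta k$, $P$ and $\lambda$ be as in Main Theorem A. Put
$$
r_1:=n-r,\qquad\lambda_1:=\lambda^{1/19}.
$$
For large $d$, we have $r/19\le r_1\le r/10$ and $B^{1/(2n)}\le\lambda\le B^{19/20}$. In particular, $\lambda\lambda_1\le B$.

We write $A\lesssim A'$ for $A\ll\lambda^cA'$, recalling that $c$ is independent of $d$. Thus $\lambda^r\lesssim P\lesssim\lambda^r$. We also have $B^\varepsilon\lesssim1$ if $\varepsilon$ is small in terms of $d$.

\begin{theorem}\label{thm:middle}
The number of pairs $(x,f)$ with $x\in X(\F_p)$, $P<p\le2P$ and $f\in\cF(B)\cap\fm_x^2$ is
$$
\lesssim B^N\big(\lambda^{-\sqrt r}+\lambda^{-r/361}A_k(2\lambda)\big).
$$
\end{theorem}

\begin{proof}
For such a point $x$, put
$$
W_x:=\{g\in\Lambda_k\cap\fm_x\mid\|g\|\le\lambda\}.
$$
The lattice $\Lambda_k\cap\fm_x$ has index at most $2P$, while $\lambda^{N_k}=\lambda P$. So $W_x\ne\{0\}$ by Minkowski's theorem. A non-zero section of norm $\ll\lambda$ has content $\ll\lambda$, hence less than $p$. Dividing by the content therefore does not affect membership in $\fm_x$ or $\fm_x^2$.

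We divide the points into three types:
\begin{enumerate}
\item[(I)] some non-zero $g_1\in\Lambda_{d-k}\cap\fm_x$ has $\|g_1\|\le\lambda_1$;
\item[(II)] $x$ is not of type (I), and $W_x\subseteq\fm_x^2$;
\item[(III)] all other points.
\end{enumerate}
The first two types are rare, and we treat them in Steps 1 and 2 by Proposition \ref{prop:onepoint}. Class groups enter in Steps 3 and 4, for the third type.

\medskip
\textbf{Step 1.} In type (I), we may take $g_1$ primitive. There are $\lesssim\lambda_1^{r_1}$ such sections, and each passes through $\ll P$ of our points. By Proposition \ref{prop:onepoint} in degree $d-k$, each point occurs in $\lesssim B^N\lambda_1^{r_1}P^{-2}$ pairs. The total is
$$
\lesssim B^N\lambda_1^{2r_1}P^{-1}\lesssim B^N\lambda^{-\sqrt r}.
$$

\medskip
\textbf{Step 2.} Let $x$ be of type (II), and choose a primitive $g\in W_x$. Since $g\in\fm_x^2$, Proposition \ref{prop:onepoint} shows that $x$ occurs in $\lesssim B^NP^{-2}$ pairs. Put $\rho:=\lceil\sqrt r\rceil$. It suffices to show that there are $\lesssim P^2\lambda^{-\rho}$ points of type (II).

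Let $D=\Spec R$ be attached to $g$. Then $x$ is a singular point of $D_{\red}$, or it lies on a multiple component of $D$.

\emph{Case 1: $x$ is a singular point of $D_{\red}$.} Then $p$ divides $\disc R_{\red}$. By Lemma \ref{lem:pic}, this leaves $O(1)$ points for each $g$, hence $\lesssim P$ points in all.

\emph{Case 2: $x$ lies on a multiple component of degree at least $\rho$.} Then $g$ vanishes on $2E$ for some effective divisor $E$ of degree $\rho$ on $C_\C$. Such sections form a variety of dimension at most $\rho+(N_k-2\rho)$. So there are $\ll\lambda^{N_k-\rho}$ choices for $g$, and $\lesssim P^2\lambda^{-\rho}$ choices for $x$.

\emph{Case 3: $x$ lies on a component of degree less than $\rho$.} Fix a ratio $t$ of two homogeneous coordinates which is non-constant on $C$. Apart from finitely many components, the value of $t$ on our component is an algebraic number of degree less than $\rho$. Its Mahler measure is $\ll\lambda^\delta$ by \eqref{eq:bezout}. Counting minimal polynomials, we find $\ll\lambda^{\delta\rho}$ such components. They contain $\ll P\lambda^{\delta\rho}$ of our points, which is enough since $(\delta+1)\rho\le r$ for large $d$.

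\medskip
\textbf{Step 3.} For $x$ of type (III), let $\cG_x$ be the set of primitive $g\in\Lambda_k$ with $\|g\|\le2\lambda$ and $g\in\fm_x\setminus\fm_x^2$. Choose $g_0\in W_x\setminus\fm_x^2$. For each $g\in W_x$, one of $g$ and $g+g_0$ lies outside $\fm_x^2$. Dividing by contents, we get $\#\cG_x\gg\#W_x/\lambda$. Hence the number of pairs of type (III) is
\begin{equation}\label{eq:weighted}
\sum_{(x,f)}\ \sum_{g\in\cG_x}\frac1{\#\cG_x}\lesssim\sum_g\Phi(g),\qquad
\Phi(g):=\sum_{(x,f):\,g\in\cG_x}\frac1{\#W_x}.
\end{equation}

Fix $g$, with $D=\Spec R$, and consider the pairs which occur in $\Phi(g)$. The prime $\fp_x:=\fm_xR$ is invertible and
$$
\fa(f)=\fp_x^2\fb
$$
for an invertible ideal $\fb\subseteq R$. If $f$ lies in the cell $\cC$, then $[R:\fb]\le Y_\cC/P^2$. We sort the pairs into \emph{packets} by four successive choices.
\begin{enumerate}
\item[(a)] Fix $\cC$ and $\fb$. By Lemmas \ref{lem:ideals} and \ref{lem:cells}, there are $\lesssim\|g\|^nB^rP^{-2}$ choices.
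\item[(b)] The class of $\fp_x^2$ in $\Pic R$ is now determined. Fix the class of $\fp_x$. By Lemma \ref{lem:pic}, there are $\lesssim h_2(g)$ choices.
\item[(c)] Relative to one remaining pair $(x_*,f_*)$, write $\fp_x=\eta\fp_{x_*}$ with $\eta\in(R\otimes\Q)^\times$. Then $f/f_*=u\eta^2$ with $u\in R^\times$. Fix $u$ modulo squares, in at most $2^r$ ways. After multiplying each $\eta$ by a unit, $u$ is the same for all remaining pairs.
\item[(d)] Let $(x',f')$ be one remaining pair, with element $\eta'$. Then $(\eta/\eta')^2=f/f'=\exp w$ with $\|w\|\le4$. So $\eta/\eta'=\epsilon\exp(w/2)$ with $\epsilon^2=1$ in $R\otimes\R$. Fix $\epsilon$, in at most $2^r$ ways.
\end{enumerate}
There are $\lesssim\|g\|^nB^rP^{-2}h_2(g)$ packets. For two pairs $(x,f)$ and $(x_0,f_0)$ in one packet, the ratio $\xi$ of their elements $\eta$ satisfies
\begin{equation}\label{eq:packet}
\fp_x=\xi\fp_{x_0},\qquad f|_D=\xi^2f_0|_D,\qquad\|\xi\|\le60.
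\end{equation}

\medskip
\textbf{Step 4.} In a given packet, choose $(x_0,f_0)$ with $\#W_{x_0}$ minimal. By \eqref{eq:packet}, $\xi$ lies in $\fp_{x_0}^{-1}$ and determines both $x$ and $f|_D$. By Lemmas \ref{lem:duality}(2) and \ref{lem:lattice}(1), the number of possible $\xi$ is
$$
\lesssim P\,\|g\|^{-r}\,\#W_{x_0}.
$$

Suppose that $(x,f)$ and $(x,f')$ have the same $\xi$. Then $f-f'=gh$ as in Lemma \ref{lem:vertical}. Since $gh\in\fm_x^2$ and $g\notin\fm_x^2$, we have $\nu h\in\Lambda_{d-k}\cap\fm_x$. This is where we use that $f$ is singular at $x$, and not only tangent to $D$. As $x$ is not of type (I), all non-zero vectors of this lattice have norm greater than $\lambda_1$. Moreover, $\lambda_1\le2B/\|g\|$. By Lemma \ref{lem:lattice}(2), each $\xi$ comes from
$$
\lesssim(B/\|g\|)^{N_{d-k}}\lambda_1^{-r_1}
$$
pairs.

Each pair of the packet has weight at most $1/\#W_{x_0}$ in $\Phi(g)$. Multiplying these bounds by the number of packets and using \eqref{eq:identity}, we obtain
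$$
\Phi(g)\lesssim B^NP^{-1}\lambda_1^{-r_1}h_2(g).
$$
Finally, $\sum_gh_2(g)\lesssim P\,A_k(2\lambda)$ and $\lambda_1^{-r_1}\le\lambda^{-r/361}$. So \eqref{eq:weighted} gives the theorem.
\end{proof}

\section{Singular points of very large residue characteristic}\label{large}

When $p$ is close to $B^n$, there need not be a smaller section through $x$, and we use the discriminant instead.

Let $\Z_S$ be the ring of $S$-integers. Over $\Z_S$, the universal divisor of $|\cO(d)|$ is finite and flat over the projective space of sections. It carries the section $df$ of $\omega(d)$. The norm of this section is a homogeneous polynomial $\Delta$ on $\Lambda_d$, of degree $2n+2\gamma-2$ by the Riemann--Hurwitz formula. We scale it by an $S$-unit so that it has integer coefficients.

For a closed point $y$ above $p\notin S$, let $l_y(f)$ be the length of $\cO_{X,y}/(f,\partial f)$, where $\partial$ generates the relative tangent sheaf at $y$. If $f$ is primitive and $\Delta(f)\ne0$, then
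\begin{equation}\label{eq:disc}
\Delta(f)=u\prod_yq_y^{\,l_y(f)},\qquad u\in\Z\cap\Z_S^\times.
\end{equation}
We have $l_y(f)\ge1$ if and only if $f\in\fm_y^2+(p)$. If $f\in\fm_y^2$, then $f$ and $\partial f$ cannot generate $\fm_y$, so $l_y(f)\ge2$.

\begin{lemma}\label{lem:nonsquare}
Let $W\subseteq\Lambda_d\otimes\C$ be a subspace of dimension greater than $n/2+2$, and let $\Delta(f)\ne0$. Then for general $v\in W$, the binary form $\Delta(sf+tv)$ is not a square in $\C[s,t]$.
\end{lemma}

\begin{proof}
Put $W':=W+\C f$. The base divisor of $W'$ is contained in $\dv f$, so it is reduced. The image of $C_\C$ under the moving part of $W'$ is a non-degenerate curve of degree at least $\dim W'-1>n/2$. So the map is birational onto its image.

We are in characteristic zero. By biduality, a general tangent hyperplane to the image is tangent at exactly one point, with multiplicity two, and it avoids any given finite set of points. Hence some $F_0\in W'$ has exactly one multiple zero $y$, which is double and is not a base point. The differential of $\Delta$ at $F_0$ is a non-zero multiple of evaluation at $y$, so it does not vanish on $W'$.

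Thus $\Delta|_{W'}$ has an irreducible factor of multiplicity one. Since $\Delta(f)\ne0$, a general line through $[f]$ meets its zero set transversally, away from the other factors.
\end{proof}

\begin{theorem}\label{thm:large}
The number of $f\in\cF(B)$ which lie in $\fm_x^2$ for some $x\in X(\F_p)$ with $p>B^{9n/10}$ is $\ll B^{N-1/50}$.
\end{theorem}

\begin{proof}
Let $\mathcal{B}$ be the set of primitive such $f$. It suffices to prove that $\#\mathcal{B}\ll B^{N-1/25}$. Indeed, there are $\ll B^{N-1/50}$ sections of content greater than $B^{1/50}$, and dividing any of our sections by its content gives an element of $\mathcal{B}$.

\medskip
\textbf{Step 1.} For $f\in\mathcal{B}$, put
$$
Y:=\{y\mid l_y(f)\text{ is odd}\},\qquad q_Y:=\prod_{y\in Y}q_y.
$$
By \eqref{eq:disc}, $u'q_Y\Delta(f)$ is a perfect square for one of the finitely many squarefree integers $u'\in\Z_S^\times$. Since $l_x(f)\ge2$, we have $q_Y\le|\Delta(f)|/p^2\ll B^{n/5+2\gamma}$.

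Let $\Gamma_Y\subseteq\Lambda_d$ be the lattice of sections whose restriction to the fiber vanishes twice at each $y\in Y$. It contains $f$ and has index at most $q_Y^2\ll B^{2n/5+4\gamma}$. Its successive minima are $\gg1$. So by Minkowski's second theorem, at most $9n/20$ of them exceed $B^{9/10}$, for large $d$.

For each $Y$, we may therefore fix independent vectors $v_1,\dots,v_b\in\Gamma_Y$ of norm at most $B^{9/10}$, with $b>n/2+2$. By Lemma \ref{lem:nonsquare}, the $(a_i)\in\C^b$ for which $\Delta(sf+t\sum a_iv_i)$ is a square lie on a hypersurface, whose degree is bounded in terms of $d$. Choose $v=\sum a_iv_i$ off this hypersurface, with integers $a_i\ll1$. As $\deg\Delta$ is even, $v$ is not proportional to $f$, and the polynomial $\Delta(f+tv)$ has a root of odd multiplicity.

\medskip
\textbf{Step 2.} Put $J:=B^{1/10}$. We count the pairs $(f,j)$ with $f\in\mathcal{B}$ and $1\le j\le J$ for which $F:=f+jv$ is primitive and $\Delta(F)\ne0$.

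A prime which divides $F$ divides a fixed non-zero $2\times2$ minor of $(f,v)$, which is $\ll B^2$. Since $f$ is primitive, each such prime excludes at most one residue class of $j$. By the sieve of Eratosthenes, the number of pairs is $\gg\#\mathcal{B}\cdot JB^{-\varepsilon}$.

On the other hand, $\|F\|\ll B$, so there are $\ll B^N$ choices for $F$. Since $F\in\Gamma_Y$, the set $Y$ is contained in $\{y\mid l_y(F)\ge1\}$. By \eqref{eq:disc} and the divisor bound, there are $\ll B^\varepsilon$ choices for $Y$. There are then $O(1)$ choices for $v$ and $u'$.

It remains to count the $j\le J$ for which $Q(j):=u'q_Y\Delta(F-jv)$ is a square. The polynomial $Q$ has bounded degree, coefficients of size $B^{O(1)}$, and a root of odd multiplicity. So for all but $O(\log B)$ primes $\ell$, Weil's bound for character sums shows that $Q(j)$ is a non-residue for at least $\ell/3$ classes $j$ modulo $\ell$. The large sieve with the primes $\ell\le J^{1/2}$ leaves $\ll J^{1/2}\log J$ values of $j$; see \cite[Chapters 7 and 11]{IK}.

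Comparing the two counts gives $\#\mathcal{B}\ll B^{N+\varepsilon}J^{-1/2}\ll B^{N-1/25}$.
\end{proof}

\section{The Bertini theorem}\label{bertini}

\begin{proof}[Proof of Main Theorem B]
Assume \eqref{H}. Since $1/400<1/361$ and $c$ does not depend on $d$, the bound of Theorem \ref{thm:middle} is
$$
\ll B^N\lambda^{-1}\le B^{N-1/(2n)}
$$
for all large $d$. Fix such a $d$. Sum this bound over $O(\log B)$ dyadic ranges, and add Theorem \ref{thm:large} and Lemma \ref{lem:negligible}. We find that the sections with a singular point above some prime $p>M$ have upper density tending to zero as $M\to\infty$.

The sections with no singular point above any $p\le M$ are defined by congruences, and they have density $\prod_{p\le M}\mu_{d,p}$. Hence $\mu_d$ exists and equals $\prod_p\mu_{d,p}$. By Lemma \ref{lem:local}, it tends to $\zeta_X(3)^{-1}$.

For the last assertion, note that $\prod_K\disc K$ divides $\disc R_{\red}$. So the assumed bound on class groups and the first part of Lemma \ref{lem:pic} give
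$$
h_2(g)\ll_k\|g\|^{\delta(k+2\gamma)/500}.
$$
For $k\ge8\gamma$ the exponent is at most $\delta k/400$, which proves \eqref{H}.
\end{proof}

\begin{remark}
By Lemma \ref{lem:negligible}, almost all sections are irreducible over $\Q$. So under \eqref{H}, $\mu_d$ is also the density of sections whose divisor is regular and has the form $\Spec\cO_K$ for a number field $K$ of degree $\delta d$. Indeed, a vertical component would meet the horizontal one somewhere, since an ample divisor on $X$ has positive degree on every vertical curve.
\end{remark}

\section{Appendix}

We collect the facts on lattices used above. Let $\Gamma$ be a lattice in a normed real vector space of dimension $s$, with successive minima $m_1\le\dots\le m_s$. The following are standard \cite{Cas}, with constants depending only on the normed space:
$$
\#\{v\in\Gamma\mid\|v\|\le t\}\asymp\prod_i\max(1,t/m_i),\qquad\operatorname{covol}\Gamma\asymp\prod_im_i.
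$$
By Mahler's transference theorem, the successive minima of the dual lattice $\Gamma^\vee$ are $\asymp1/m_s,\dots,1/m_1$.

\begin{lemma}\label{lem:lattice}
Put $\Gamma(t):=\#\{v\in\Gamma\mid\|v\|\le t\}$ and let $a\ge1$ be fixed.
\begin{enumerate}
\item $\Gamma(at)\ll\Gamma(t)$.
\item If $m_1\ge t_0$ and $t\gg t_0$, then $\Gamma(t)\ll(t/t_0)^s$.
\item $\Gamma^\vee(a/t)\ll\operatorname{covol}(\Gamma)\,t^{-s}\,\Gamma(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions follow from the formula for $\Gamma(t)$. For the third, use $\max(1,m_i/t)=(m_i/t)\max(1,t/m_i)$.
\end{proof}

\end{document}
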